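# All solutions of the rational Leech problem without strict positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We parametrize all contractive solutions of $GX=K$ for rational matrix data, assuming only that a solution exists. The parametrization is bijective. Its coefficients are blocks of a rational inner function of degree at most $\deg[G\ K]$, computed from the largest solution of one linear matrix inequality. The theorem holds in the disc and in any finite number of noncommuting variables. We also answer a question of ter Horst on the completeness of his reduction of the Leech problem.

## 1. Introduction

Given matrix $H^\infty$ functions $G$ and $K$, the Leech problem asks for all $X$ with $GX=K$ and $\|X\|_\infty\le1$. It is solvable if and only if $T_GT_G^*-T_KT_K^*\ge0$ [16].

### Previous results

* Frazho, ter Horst and Kaashoek [1, Theorem 1.1] gave finite state space formulas for all solutions, using two Riccati equations. They assume that $G,K$ are stable and rational, that $T_GT_G^*-T_KT_K^*$ is **strictly** positive, and that $\bigcap_z\ker G(z)=\{0\}$. Their later paper [4] removes the last condition and allows nonrational data. Its explicit coefficients still contain $(T_GT_G^*-T_KT_K^*)^{-1}$.
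* In the semidefinite case there are abstract descriptions of all solutions: see [7, 8, 9] and [4, Theorem 2.1]. These use the closed range of $T_GT_G^*-T_KT_K^*$, or a similar defect space, as state space. For stable rational data that range is infinite dimensional unless $GG^*=KK^*$ on the circle [5, Theorem 3.2].
* Trent [6], ter Horst [5] and Frazho, ter Horst and Kaashoek [3] constructed **one** rational solution in the semidefinite case, by replacing $K$ with $[K\ F]$ for a suitable $F$. Ter Horst [5] left open whether this procedure yields all solutions. The question is repeated in [1].
* Glover, Limebeer, Doyle, Kasenally and Safonov [11] described all solutions, including optimal ones, of rational four-block problems by spectral factorization and all-pass embedding. After preliminary factorizations of the data, this overlaps with the one-variable Leech problem.
* In noncommuting variables, commutant lifting [15] and Leech's theorem [13, Theorem 3.16] are known, and so is a rational Fejér–Riesz theorem [14]. I know of no finite-dimensional description of the solution set in that setting.

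### What is new

Theorem 1 gives finite state space formulas for all solutions of **every solvable** rational Leech problem, directly from a realization of the data. It needs no strict positivity, stability, rank condition or condition on zeros, and it holds in $d\ge1$ noncommuting variables. It also gives the exact size of the free parameter, a uniqueness criterion, and a description of all rational solutions with two-sided degree bounds.

In particular, it describes all solutions of least norm. Strict positivity always excludes this case, since it implies that a solution of norm less than one exists. Section 5 recovers the form of the parametrization in [1] and treats two-sided problems. Theorem 7 answers ter Horst's question affirmatively, also for nonrational data.

The proof uses several known ideas: the augmentation by $F$ from [3, 5, 6], Willems' extremal storage functions [12], and unitary extensions of an isometry [7, 9, 10]. The key step is Lemma 3. It shows that, for the *largest* solution of the matrix inequality, the infinite-dimensional part of the problem splits off from every solution.

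## 2. The main theorem

### Notation

Fix $d\ge1$. We use formal series $f=\sum_wf_wz^w$ in noncommuting variables $z_1,\dots,z_d$. Here $w$ runs over words in $1,\dots,d$, and $\varnothing$ is the empty word. Let $\mathcal P_r$ be the space of polynomials with coefficients in $\mathbb C^r$, and let $\mathcal F_r$ be its completion in the norm $\|f\|^2=\sum\|f_w\|^2$. Spaces of dimension zero are allowed.

The Schur class $\mathcal S^{p\times q}$ consists of the $p\times q$ matrix series $X$ for which $T_X:f\mapsto Xf$ is a contraction from $\mathcal F_q$ to $\mathcal F_p$. We call $X$ *inner* if $T_X$ is isometric, and *outer* if $T_X$ has dense range. For $d=1$ these are the usual notions on the Hardy space.

For any matrix series $G$ and polynomial $u$, define the polynomial $T_G^*u$ by
$$(T_G^*u)_v=\sum_wG_w^*u_{wv}.$$
Then $\langle Gf,u\rangle=\langle f,T_G^*u\rangle$ for every series $f$.

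Put $Z=[z_1I\ \cdots\ z_dI]$. A series is *rational* if it has a realization $D+C(I-ZA)^{-1}ZB$, where $A=\operatorname{col}(A_1,\dots,A_d)$ has $n\times n$ blocks. Its *degree* is the least possible $n$. For $d=1$ this is the McMillan degree. We write $A^w=A_{i_1}\cdots A_{i_t}$ for $w=i_1\cdots i_t$, and $P^{(d)}=P\oplus\dots\oplus P$. The superscript $+$ denotes the Moore–Penrose inverse.

### The data

Let $G$ and $K$ be rational, of sizes $m\times p$ and $m\times q$, with
$$[G\ \ K]=[D_1\ \ D_2]+C(I_n-ZA)^{-1}Z[B_1\ \ B_2].$$
We take the realization observable, that is, $\bigcap_w\ker CA^w=\{0\}$. Every minimal realization is observable. A *solution* is an $X\in\mathcal S^{p\times q}$ with $GX=K$. Put
$$\Delta(u)=\|T_G^*u\|^2-\|T_K^*u\|^2\qquad(u\in\mathcal P_m).$$
Define constant matrices with $dn+m$ rows by
$$\mathbf J=\begin{bmatrix}I_{dn}\\0\end{bmatrix},\quad \mathbf A=\begin{bmatrix}A\\C\end{bmatrix},\quad \mathbf G=\begin{bmatrix}B_1\\D_1\end{bmatrix},\quad \mathbf K=\begin{bmatrix}B_2\\D_2\end{bmatrix}.$$
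Call an $n\times n$ matrix $P$ *feasible* if
$$P\ge0,\qquad \mathcal L(P):=\mathbf JP^{(d)}\mathbf J^*-\mathbf AP\mathbf A^*+\mathbf G\mathbf G^*-\mathbf K\mathbf K^*\ge0.\tag{1}$$

### The construction

If a feasible matrix exists, there is a largest one, $H$ (Lemma 2). It is therefore the unique maximizer of the trace subject to (1). Let $h=\operatorname{rank}H$ and $\rho=\operatorname{rank}\mathcal L(H)$. Factor
$$H=LL^*,\qquad \mathcal L(H)=\mathbf F\mathbf F^*,$$
with $L$ and $\mathbf F$ injective, and put
$$M=[\mathbf JL^{(d)}\ \ \mathbf G],\qquad N=[\mathbf AL\ \ \mathbf K\ \ \mathbf F].$$
Then $MM^*=NN^*$. Let $k=\dim\ker M$ and $l=\dim\ker N$. Let the columns of $\iota$ and $\kappa$ be orthonormal bases of $\ker M$ and $\ker N$, respectively. Partition
$$V:=M^+N=\begin{bmatrix}\alpha&\beta_1&\beta_3\\ \gamma_1&\delta_{11}&\delta_{13}\end{bmatrix},\qquad \iota=\begin{bmatrix}\beta_2\\ \delta_{12}\end{bmatrix},\qquad \kappa^*=[\gamma_2\ \ \delta_{21}\ \ \delta_{23}].$$
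With $\delta_{22}=0$, define
$$U=\begin{bmatrix}\alpha&\beta_1&\beta_2&\beta_3\\ \gamma_1&\delta_{11}&\delta_{12}&\delta_{13}\\ \gamma_2&\delta_{21}&\delta_{22}&\delta_{23}\end{bmatrix}:\ \mathbb C^h\oplus\mathbb C^q\oplus\mathbb C^k\oplus\mathbb C^\rho\to\mathbb C^{dh}\oplus\mathbb C^p\oplus\mathbb C^l.$$
Finally, let $\Phi=[\Phi_{ij}]$, where
$$\Phi_{ij}=\delta_{ij}+\gamma_i(I_h-Z\alpha)^{-1}Z\beta_j\qquad(i=1,2;\ j=1,2,3).$$

**Theorem 1.**

**(a)** The following are equivalent: a solution exists; $\Delta\ge0$; a feasible matrix exists.

Assume that these conditions hold.

**(b)** The map
$$Y\longmapsto\mathcal R(Y)=\Phi_{11}+\Phi_{12}Y(I-\Phi_{22}Y)^{-1}\Phi_{21}\tag{2}$$
is a bijection from $\mathcal S^{k\times l}$ onto the set of all solutions.

**(c)** The matrix $U$ is unitary, and $\sum_{|w|=t}\|\alpha^w\|^2$ decays geometrically in $t$. The series $\Phi$ is inner, of degree at most $h\le n$. The block $\Phi_{21}$ is outer, $\delta_{12}$ is injective, and $\delta_{21}$ is surjective.

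**(d)** The solution $X=\mathcal R(Y)$ is rational if and only if $Y$ is. In that case $|\deg X-\deg Y|\le h$.

**(e)** The size of the parameter is given by
$$k=\dim\{y\in\ker D_1:\ B_1y\in(\operatorname{ran}H)^d\},\qquad l=k+q+\rho-p-(d-1)h.$$
The solution is unique if and only if $kl=0$. For $d=1$, $\rho$ is the generic rank of $GG^*-KK^*$ on the unit circle.

The inverse in (2) exists as a formal series because $\delta_{22}=0$. The degree bound $n$ is sharp: if $G=I$ and $K$ is a Schur function of degree $n$, then $\Phi_{11}=K$.

## 3. The largest feasible matrix

Every series can be written uniquely as $f=f_\varnothing+\sum_jf^{(j)}z_j$. We have
$$\|f\|^2=\|f_\varnothing\|^2+\sum_j\|f^{(j)}\|^2,\qquad (T_G^*u)^{(j)}=T_G^*u^{(j)}.\tag{3}$$
Put $W=C(I-ZA)^{-1}$ and $\Omega=[WZ\ \ I_m]$. Then
$$\Omega\mathbf J=WZ,\qquad\Omega\mathbf A=W,\qquad\Omega\mathbf G=G,\qquad\Omega\mathbf K=K.\tag{4}$$
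For $u\in\mathcal P_m$ define
$$\omega(u)=\sum_w(CA^w)^*u_w,\qquad \eta(u)=\big(\omega(u^{(1)}),\dots,\omega(u^{(d)}),u_\varnothing\big).$$
By observability, $\omega$ maps $\mathcal P_m$ onto $\mathbb C^n$. Since $\omega(u)=(T_W^*u)_\varnothing$ and $\eta(u)=(T_\Omega^*u)_\varnothing$, every constant matrix $\mathbf B$ with $dn+m$ rows satisfies
$$(T_{\Omega\mathbf B}^*u)_\varnothing=\mathbf B^*\eta(u).\quad\text{In particular, }\ \omega(u)=\mathbf A^*\eta(u).\tag{5}$$
For Hermitian $P$ put $\Delta_P(u)=\Delta(u)-\langle P\omega(u),\omega(u)\rangle$. Equations (3)–(5) give
$$\Delta_P(u)=\sum_j\Delta_P(u^{(j)})+\langle\mathcal L(P)\eta(u),\eta(u)\rangle.\tag{6}$$

**Lemma 2.** A feasible matrix exists if and only if $\Delta\ge0$. In that case
$$\langle Hx,x\rangle=\inf\{\Delta(u):u\in\mathcal P_m,\ \omega(u)=x\}\tag{7}$$
defines the largest feasible matrix. With $F=\Omega\mathbf F$ we have
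$$\Delta(u)=\|L^*\omega(u)\|^2+\|T_F^*u\|^2.\tag{8}$$

*Proof.* If $P$ is feasible, (6) and induction on the polynomial degree of $u$ give $\Delta_P\ge0$. Hence $\Delta\ge0$, and $\langle Px,x\rangle$ is at most the infimum in (7).

Conversely, let $\Delta\ge0$. In the Hilbert space associated with the form $\Delta$, the infimum over $u+\ker\omega$ is the squared norm of the projection of $u$ onto $(\ker\omega)^\perp$. This projection depends linearly on $\omega(u)$. Thus (7) defines a matrix $H\ge0$, and $\Delta_H\ge0$.

Given $\eta=(x_1,\dots,x_d,u_0)$ and $\varepsilon>0$, choose polynomials $u_j$ with $\omega(u_j)=x_j$ and $\Delta_H(u_j)<\varepsilon$. Applying (6) to $u=u_0+\sum_j u_jz_j$ gives
$$0\le d\varepsilon+\langle\mathcal L(H)\eta,\eta\rangle.$$
So $H$ is feasible, and it is the largest feasible matrix by the first paragraph.

By (3) and (5), $\|T_F^*u\|^2$ satisfies the same recursion (6) as $\Delta_H(u)$. Induction gives (8). ∎

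**Lemma 3.** The pairs $(\omega(u),T_F^*u)$, with $u\in\mathcal P_m$, are dense in $\mathbb C^n\oplus\mathcal F_\rho$. Consequently,
$$Wx+Ff=0,\quad x\in\mathbb C^n,\ f\in\mathcal F_\rho\quad\Longrightarrow\quad x=0,\ f=0,\tag{9}$$
and the matrix $[\mathbf A\ \ \mathbf F]$ is injective.

*Proof.* Let $\mathcal E$ be the closure of the space of these pairs. By (7) and (8), the infimum of $\|T_F^*u\|$ on each fibre $\omega(u)=x$ is zero. So $\mathcal E$ contains $\mathbb C^n\oplus0$, and $\mathcal E=\mathbb C^n\oplus\mathcal E_0$ for a closed subspace $\mathcal E_0$.

Take any $\eta=(x_1,\dots,x_d,u_0)$ and any $f_1,\dots,f_d\in\mathcal E_0$. Approximate each $(x_j,f_j)$ by a pair $(\omega(u_j),T_F^*u_j)$, and put $u=u_0+\sum_j u_jz_j$. Passing to the limit in (3) and (5) gives
$$\mathbf F^*\eta+\sum_jf_jz_j\in\mathcal E_0.$$
Since $\mathbf F^*$ is surjective, induction shows that $\mathcal E_0$ contains every polynomial. This proves density.

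The identity $\langle Wx+Ff,u\rangle=\langle x,\omega(u)\rangle+\langle f,T_F^*u\rangle$ now gives (9). Finally, if $\mathbf Ax+\mathbf Ff_0=0$, multiply by $\Omega$ and apply (9). ∎

## 4. Proof of Theorem 1

If $X$ is a solution, then $T_K^*u=T_X^*T_G^*u$, so $\Delta\ge0$. In view of Lemma 2, it remains to prove (b)–(e) assuming $\Delta\ge0$.

We first recall a standard fact. Let $\mathcal X$ be a Hilbert space, and let
$$\begin{bmatrix}a&b\\c&D\end{bmatrix}:\mathcal X\oplus\mathbb C^r\to\mathcal X^d\oplus\mathbb C^s$$
be a contraction. The associated system, with input $i$, state $x$ and output $o$, is
$$x_{jw}=a_jx_w+b_ji_w,\qquad o_w=cx_w+Di_w.$$
Its output is $o=c(I-Za)^{-1}x_\varnothing+Si$, where $S=D+c(I-Za)^{-1}Zb$ is the transfer function. Summing the contraction inequalities gives
$$\sum_{|w|<t}\|o_w\|^2+\sum_{|w|=t}\|x_w\|^2\le\|x_\varnothing\|^2+\sum_{|w|<t}\|i_w\|^2,\tag{10}$$
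with equality if the system matrix is isometric. In particular, $S$ belongs to the Schur class.

We also use the following immediate consequence of (2):
$$(y,g)=\Phi\,(v,e,0)\ \text{ and }\ e=Yg\quad\Longrightarrow\quad y=\mathcal R(Y)v.\tag{11}$$

### Step 1. Proof of (c)

Since $MM^*=NN^*$, we have $VN^*\eta=M^*\eta$ and $\|N^*\eta\|=\|M^*\eta\|$. Also, $V$ vanishes on $\ker N$. So $V$ is a partial isometry from $\operatorname{ran}N^*$ onto $\operatorname{ran}M^*$, and $MV=N$. Up to the order of its columns, $U$ is $\begin{bmatrix}V&\iota\\ \kappa^*&0\end{bmatrix}$. Hence $U$ is unitary.

If $(\xi,0)\in\ker M$, then $L^{(d)}\xi=0$, so $\xi=0$. Thus $\delta_{12}$ is injective. If $(\xi,0,f_0)\in\ker N$, then $\mathbf AL\xi+\mathbf Ff_0=0$, so $\xi=0$ and $f_0=0$ by Lemma 3. Thus $\delta_{21}^*$ is injective.

Multiply $MV=N$ and $M\iota=0$ by $\Omega$. By (4),
$$[WLZ\ \ G]\,V=[WL\ \ K\ \ F],\qquad [WLZ\ \ G]\,\iota=0.$$
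The first block column gives the first identity below. Substituting it in the other columns gives the rest:
$$G\gamma_1(I-Z\alpha)^{-1}=WL,\qquad G\Phi_{11}=K,\qquad G\Phi_{12}=0,\qquad G\Phi_{13}=F.\tag{12}$$

Since $WL\xi=0$ forces $\xi=0$, the pair $(\gamma_1,\alpha)$ is observable. Put $\gamma=\operatorname{col}(\gamma_1,\gamma_2)$. Equality in (10), with zero input, gives
$$\sum_{|w|=t}\|\alpha^w\xi\|^2=\|\xi\|^2-\sum_{|w|<t}\|\gamma\alpha^w\xi\|^2.$$
By observability and finite dimensionality, there are $t$ and $\theta<1$ for which this is at most $\theta\|\xi\|^2$ for all $\xi$. Iteration gives geometric decay.

For a polynomial input, the state term on the left of (10) therefore tends to zero. Hence
$$\mathcal T:\mathbb C^h\oplus\mathcal F_{q+k+\rho}\to\mathcal F_{p+l},\qquad \mathcal T(\xi,i)=\gamma(I-Z\alpha)^{-1}\xi+\Phi i,$$
is an isometry, and $\Phi$ is inner. Every polynomial $o$ lies in the range of $\mathcal T$. Indeed, set $x_w=0$ and $i_w=0$ for all sufficiently long words, and solve
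$$(x_w,i_w)=U^*\big((x_{jw})_j,o_w\big)$$
backwards. So $\mathcal T$ is unitary.

Let $g\in\mathcal F_l$ satisfy $T_{\Phi_{21}}^*g=0$. Then $\mathcal T^*(0,g)$ has the form $(\xi,0,e,f)$, and therefore
$$\gamma_1(I-Z\alpha)^{-1}\xi+\Phi_{12}e+\Phi_{13}f=0.$$
Multiplying by $G$ gives $WL\xi+Ff=0$. By (9), $\xi=0$ and $f=0$. Then $\Phi_{12}e=0$, which forces $e=0$ because $\delta_{12}$ is injective. Hence $g=0$, and $\Phi_{21}$ is outer.

### Step 2. Every $\mathcal R(Y)$ is a solution

By (12), $G\mathcal R(Y)=K$. For $0<r<1$ and $v\in\mathcal F_q$ put
$$g=(I-rT_{\Phi_{22}}T_Y)^{-1}\Phi_{21}v,\qquad e=rYg.$$
Then $\Phi\,(v,e,0)=(\mathcal R(rY)v,g)$. Since $\Phi$ is inner and $\|e\|\le\|g\|$, we get $\|\mathcal R(rY)v\|\le\|v\|$. As $r\to1$, the series $\mathcal R(rY)$ converges coefficientwise to $\mathcal R(Y)$. Fatou's lemma gives $\mathcal R(Y)\in\mathcal S^{p\times q}$. This also completes the proof of (a).

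### Step 3. Every solution has the form $\mathcal R(Y)$

Let $X$ be a solution. We use its de Branges–Rovnyak realization (compare [17]). Let $\mathcal X$ be the Hilbert space obtained from $\mathcal P_p$ with the seminorm
$$\|[y]\|^2=\|y\|^2-\|T_X^*y\|^2.$$
By (3), the rule
$$\mathcal V\big(([y^{(j)}])_j,\ y_\varnothing\big)=\big([y],\ (T_X^*y)_\varnothing\big)$$
defines an isometry $\mathcal V:\mathcal X^d\oplus\mathbb C^p\to\mathcal X\oplus\mathbb C^q$. Write $\mathcal V^*=\begin{bmatrix}a&b\\c&D\end{bmatrix}$. Then $D=X_\varnothing$, and
$$c^*y_0=[y_0],\qquad a_j^*[y]=[yz_j],\qquad b_j^*[y]=(T_X^*(yz_j))_\varnothing.$$
It follows that $(ca^wb_j)^*y_0=b_j^*[y_0z^w]=X_{wj}^*y_0$. So $X$ is the transfer function of $\mathcal V^*$.

Since $GX=K$, we have $\|[T_G^*u]\|^2=\Delta(u)$. By (8), Lemma 3 and the surjectivity of $L^*$, we may identify
$$\mathcal X=\mathbb C^h\oplus\mathcal F_\rho\oplus\mathcal Y,\qquad [T_G^*u]=(L^*\omega(u),\,T_F^*u,\,0),$$
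where $\mathcal Y$ is the orthogonal complement of all the vectors $[T_G^*u]$.

In the target space of $\mathcal V$, split $\varphi\in\mathcal F_\rho$ as $(\varphi_\varnothing,(\varphi^{(j)})_j)$. After regrouping the summands, we have
$$\mathcal V:\ (\mathbb C^{dh}\oplus\mathbb C^p)\oplus\mathcal F_\rho^d\oplus\mathcal Y^d\ \longrightarrow\ (\mathbb C^h\oplus\mathbb C^q\oplus\mathbb C^\rho)\oplus\mathcal F_\rho^d\oplus\mathcal Y.$$
Take $y=T_G^*u$ in the definition of $\mathcal V$. By (3) and (5),
$$\mathcal V(M^*\eta,\mathbf f,0)=(N^*\eta,\mathbf f,0),\tag{13}$$
where $\eta=\eta(u)$ and $\mathbf f=(T_F^*u^{(j)})_j$. The components $u_\varnothing,u^{(1)},\dots,u^{(d)}$ can be chosen independently. By Lemma 3, (13) therefore holds for **all** $\eta\in\mathbb C^{dn+m}$ and $\mathbf f\in\mathcal F_\rho^d$.

An isometry preserves orthogonality. Thus $\mathcal V$ maps $\ker M\oplus0\oplus\mathcal Y^d$ into $\ker N\oplus0\oplus\mathcal Y$. Taking adjoints, we obtain a coisometry $U_1:\mathcal Y\oplus\mathbb C^l\to\mathcal Y^d\oplus\mathbb C^k$ such that
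$$\mathcal V^*(s,\mathbf f,\zeta)=(Vs+\iota e,\ \mathbf f,\ \zeta'),\qquad\text{where }(\zeta',e)=U_1(\zeta,\kappa^*s).\tag{14}$$
Let $Y\in\mathcal S^{k\times l}$ be the transfer function of $U_1$.

Run the system $\mathcal V^*$ with input $v$ and zero initial state. Denote its state at the word $w$ by $(\xi_w,\varphi_w,\zeta_w)\in\mathbb C^h\oplus\mathcal F_\rho\oplus\mathcal Y$. The middle component of (14) says that $\varphi_{jw}=(\varphi_w)^{(j)}$. Hence every $\varphi_w$ is zero.

Put $g_w=\kappa^*(\xi_w,v_w,0)$. The remaining components of (14) become
$$\big((\xi_{jw})_j,(Xv)_w,g_w\big)=U(\xi_w,v_w,e_w,0),\qquad \big((\zeta_{jw})_j,e_w\big)=U_1(\zeta_w,g_w).$$
Thus $(Xv,g)=\Phi\,(v,e,0)$ and $e=Yg$. By (11), $X=\mathcal R(Y)$.

### Step 4. Injectivity and (d)

Let $X=\mathcal R(Y)$. Take any series $g$ and put $e=Yg$. Define $\xi$ and $v$ recursively by
$$\xi=Z(\alpha\xi+\beta_1v+\beta_2e),\qquad v=\delta_{21}^+(g-\gamma_2\xi).\tag{15}$$
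Since $\delta_{21}\delta_{21}^+=I$, the second component of $\Phi\,(v,e,0)$ is $g$. By (11), the first component is $Xv$. Since $\delta_{12}^+\delta_{12}=I$, it follows that
$$e=\delta_{12}^+(Xv-\gamma_1\xi-\delta_{11}v).\tag{16}$$
By induction on $|w|$, equations (15) and (16) determine $\xi_w$, $v_w$ and $e_w$ from $X$ and $g$ alone. So $X$ determines $Y$, and (b) is proved.

If $X$ is rational, insert a minimal realization of $X$ into (16). Then (15) and (16) form a system with input $g$, output $e$ and state dimension $h+\deg X$. Thus $Y$ is rational, with $\deg Y\le h+\deg X$.

If $Y$ is rational, connect a minimal realization of $e=Yg$ to the system $U$. There is no algebraic loop, because $\delta_{22}=0$. By (11), the result realizes $X$ with state dimension $h+\deg Y$. This proves (d).

### Step 5. Proof of (e)

A vector $(\xi,y)$ lies in $\ker M$ exactly when $D_1y=0$ and $B_1y=-L^{(d)}\xi$. This gives the formula for $k$. The matrices $M$ and $N$ have equal rank, so $dh+p-k=h+q+\rho-l$. The uniqueness criterion follows from (b).

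Let $d=1$. Multiplying $MM^*=NN^*$ by $\Omega(z)$ and $\Omega(z)^*$ gives
$$GG^*-KK^*=FF^*\tag{17}$$
on the unit circle, away from the poles of $W$. By (9), $F$ annihilates no nonzero polynomial. So $F$ has generic rank $\rho$. ∎

## 5. Consequences

### Solutions of least norm

Suppose that $K\ne0$ and that $GX=K$ for some $X$ with $T_X$ bounded. The numbers $t\ge0$ such that $\|T_G^*u\|^2\ge t\|T_K^*u\|^2$ for all $u$ form a compact interval $[0,t_0]$ with $t_0>0$.

By Theorem 1(a), the least possible value of $\|T_X\|$ is $t_0^{-1/2}$. Moreover, $t_0$ is the value of a finite semidefinite program: maximize $t$ subject to (1), with $\mathbf K\mathbf K^*$ replaced by $t\mathbf K\mathbf K^*$. Applying Theorem 1 to $(G,\sqrt{t_0}\,K)$ and rescaling gives all minimizers. For every $d$, one of them is rational of degree at most $n$.

### Maximum entropy

The next corollary is a matrix form of the maximum entropy property, studied in [2, 4] in the strictly positive case.

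**Corollary 4.** Let $X$ be a solution, and let $\operatorname{col}(X,a)$ belong to the Schur class. Then
$$a_\varnothing^*a_\varnothing\le\delta_{21}^*\delta_{21}.$$
Equality is possible if and only if $X=\Phi_{11}$.

*Proof.* Apply Theorem 1 to the data $([G\ \ 0],K)$. The matrices $H$ and $N$ are unchanged, and $M$ acquires zero columns. Hence
$$X=\mathcal R(Y),\qquad a=b(I-\Phi_{22}Y)^{-1}\Phi_{21},$$
with $\operatorname{col}(Y,b)$ in the Schur class. Thus $a_\varnothing=b_\varnothing\delta_{21}$, which gives the inequality. Since $\delta_{21}$ is surjective, equality makes $b_\varnothing$ an isometry, and this forces $Y=0$. For $X=\Phi_{11}$, take $a=\Phi_{21}$. ∎

### One variable

For the rest of the paper, $d=1$. Suppose that $(y,g)=\Phi\,(v,e,f)$, either at a point of the closed disc or as an identity of rational functions. Put
$$\xi'=(I-z\alpha)^{-1}(\beta_1v+\beta_2e+\beta_3f).$$
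Then $U(z\xi',v,e,f)=(\xi',y,g)$. Using $MV=N$ and $M\iota=0$, we obtain
$$(\mathbf J-z\mathbf A)L\xi'=\mathbf Kv+\mathbf Ff-\mathbf Gy,\qquad e=\iota^*(\xi',y),\qquad g=\kappa^*(z\xi',v,f).\tag{18}$$
By observability, $\mathbf A$ is injective, and so is $\mathbf J-z\mathbf A$ for every $z\in\mathbb C$.

**Corollary 5 (the setting of [1]).** Let $A$ be stable, and let $T_GT_G^*-T_KT_K^*$ be strictly positive. Then $k=p-m$ and $l=q$, and
$$\mathcal R(Y)=(\Upsilon_{12}+\Upsilon_{11}Y)(\Upsilon_{22}+\Upsilon_{21}Y)^{-1},$$
where
$$\Upsilon=\begin{bmatrix}\Phi_{12}-\Phi_{11}\Phi_{21}^{-1}\Phi_{22}&\Phi_{11}\Phi_{21}^{-1}\\-\Phi_{21}^{-1}\Phi_{22}&\Phi_{21}^{-1}\end{bmatrix}$$
is rational and has no poles in the closed disc.

*Proof.* The map $\omega$ is bounded, so (7) gives $H>0$. Testing strict positivity on Szegő kernels gives $G(z)G(z)^*-K(z)K(z)^*\ge\varepsilon I$ for $|z|\le1$ and some $\varepsilon>0$. Hence $D_1$ is surjective and $\rho=m$. Theorem 1(e) gives $k=p-m$ and $l=q$.

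The formula is now a rearrangement of (2), and it remains to show that $\Phi_{21}(z)$ is invertible for $|z|\le1$. For $|z|<1$ this holds because $\Phi_{21}$ is square and outer.

Let $|z|=1$ and $\Phi_{21}(z)^*g=0$. Since $\Phi(z)$ is unitary, $(0,g)=\Phi(z)(0,e,f)$ for some $e$ and $f$. By (12), $F(z)f=0$. By (17), the square matrix $F(z)$ is invertible, so $f=0$. Now (18) gives $\xi'=0$, and then $g=0$. ∎

**Remark.** In the notation of [1], Section 4 of that paper gives
$$W_{obs}^*(T_GT_G^*-T_KT_K^*)^{-1}W_{obs}=(Q^{-1}+P_2-P_1)^{-1}.$$
Since $\omega=W_{obs}^*$, formula (7) shows that $H=Q^{-1}+P_2-P_1$ in the strictly positive case. So the second Riccati equation of [1] is not needed.

**Corollary 6 (two-sided problems).** Let $\widetilde G$ and $\widetilde K$ be rational, and let $\tilde n=\deg\operatorname{col}(\widetilde G,\widetilde K)$. If the set
$$\{X\in\mathcal S^{p\times q}:\ GX=K,\ \ X\widetilde G=\widetilde K\}$$
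is nonempty, it is the bijective image of a full matrix Schur class under a map of the form (2). The $2\times2$ block coefficient of this map is a rational Schur function of degree at most $n+\tilde n$.

*Proof.* Let $\mathcal R(Y)$ belong to the set. Put $g=(I-\Phi_{22}Y)^{-1}\Phi_{21}\widetilde G$ and $e=Yg$. Then
$$\Phi_{12}e=\widetilde K-\Phi_{11}\widetilde G,\qquad g=\Phi_{21}\widetilde G+\Phi_{22}e.$$
The function $\Phi_{12}$ has the rational left inverse $(\delta_{12}^+\Phi_{12})^{-1}\delta_{12}^+$. So $e$ and $g$ are rational and do not depend on the chosen element of the set. Together with (11), this shows that the set equals
$$\mathcal R\big(\{Y\in\mathcal S^{k\times l}:Yg=e\}\big).$$

Apply (18) with $v=\widetilde G$, $y=\widetilde K$ and $f=0$. Near each finite point, $(\mathbf J-z\mathbf A)L$ has an analytic left inverse. Near infinity, so does $(z^{-1}\mathbf J-\mathbf A)L$, and there we solve for $z\xi'$. Thus, near every point of the Riemann sphere, $\operatorname{col}(g,e)$ is an analytic matrix function times $\operatorname{col}(\widetilde G,\widetilde K)$. Such multiplication cannot increase the local degree, and the McMillan degree is the sum of the local degrees [18, Chapter 8]. Hence $\deg\operatorname{col}(g,e)\le\tilde n$.

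Transposition preserves the Schur class and the degree. Apply Theorem 1 to $g^{\mathsf T}Y^{\mathsf T}=e^{\mathsf T}$, transpose the result, and substitute it in (2). This connects two contractive systems without an algebraic loop. The connected system is contractive, has state dimension at most $n+\tilde n$, and again has zero lower right feedthrough. ∎

### Examples

**An optimal problem with many solutions.** Let $G=[3\ \ 4z]$ and $K=1+4z$. On the circle, $GG^*-KK^*=4|1-z|^2$, so the theorem of [1] does not apply. With $A=0$ and $C=1$,
$$\mathcal L(P)=\begin{bmatrix}P&-4\\-4&8-P\end{bmatrix},\qquad H=4,\qquad M=\begin{bmatrix}2&0&4\\0&3&0\end{bmatrix},\qquad N=\begin{bmatrix}0&4&-2\\2&1&2\end{bmatrix}.$$
Take $\iota=(2,0,-1)^{\mathsf T}/\sqrt5$ and $\kappa=(-5,2,4)^{\mathsf T}/\sqrt{45}$. The solutions are exactly
$$X=\frac1{15}\begin{bmatrix}5+4z\\12\end{bmatrix}+\frac{2(1-z)Y}{15(3+2zY)}\begin{bmatrix}4z\\-3\end{bmatrix},\qquad Y\in\mathcal S^{1\times1}.$$

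**Maximality of $H$ matters.** Let $G=[1\ \ 0]$ and $K=z/2$, again with $A=0$ and $C=1$. The feasible set is $[1/4,1]$. Using $1/4$ in place of $H=1$ gives $\delta_{21}=0$, so all functions (2) would have the same value at $0$. But $(z/2,c)^{\mathsf T}$ is a solution for every constant $c$ with $|c|\le\sqrt3/2$.

## 6. Ter Horst's question

Now let $G$ and $K$ be arbitrary matrix $H^\infty$ functions with $T_GT_G^*\ge T_KT_K^*$. As in [5], assume that $R=GG^*-KK^*$ factors on the circle as $\Psi^*\Psi$ with $\Psi$ outer. This is automatic for rational data. Put
$$\mathcal N=\{u\in H^2_m:\ G^*u\in H^2_p,\ K^*u\in H^2_q\}.$$
This shift-invariant subspace is the orthogonal complement of the ranges of the Hankel operators of $G$ and $K$.

Choose an inner function $\Theta$ with $\Theta H^2_\rho=\overline{\Psi\mathcal N}$, and put $F=\Psi^*\Theta$. Since $(\Psi\mathcal N)^\perp=\{f:T_\Psi^*f\perp\mathcal N\}$, this is the function $F$ of [5]. It belongs to $H^\infty$ by [5, Section 2]. The question in [5] is whether every solution for $(G,K)$ is part of a solution for $(G,[K\ F])$.

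**Theorem 7.** For every Schur function $X$ with $GX=K$, there is exactly one $X'$ such that $[X\ X']$ is a Schur function and $GX'=F$.

*Proof.* For $u\in\mathcal N$ we have $\Psi u\in\Theta H^2_\rho$. Therefore
$$T_F^*u=F^*u=\Theta^*\Psi u,\qquad FF^*u=Ru,\qquad \|F^*u\|^2=\|G^*u\|^2-\|K^*u\|^2.$$
Also, $F^*\mathcal N$ is dense in $H^2_\rho$.

Put $D=(I-T_XT_X^*)^{1/2}$. For $u\in\mathcal N$ we have $T_X^*G^*u=K^*u$, so $\|DG^*u\|=\|F^*u\|$. Hence $F^*u\mapsto DG^*u$ extends to an isometry $J:H^2_\rho\to H^2_p$. The operator $\Gamma=DJ$ satisfies $\Gamma\Gamma^*\le I-T_XT_X^*$ and
$$\Gamma F^*u=(G^*-XK^*)u\qquad(u\in\mathcal N).\tag{19}$$
Since $z\mathcal N\subset\mathcal N$, equation (19) shows that $\Gamma$ intertwines the shifts. So $\Gamma=T_{X'}$ for some $X'\in H^\infty$, and $[X\ X']$ is a Schur function. Multiplying (19) by $G$ gives $GX'F^*u=Ru=FF^*u$. By density, $GX'=F$.

For uniqueness, let $X'$ be any such extension, and put $T=[T_X\ \ T_{X'}]$. For $u\in\mathcal N$, the vector $T^*G^*u=(K^*u,F^*u)$ has the same norm as $G^*u$. Since $T$ is a contraction, $TT^*G^*u=G^*u$. This is (19) with $T_{X'}$ in place of $\Gamma$, and it determines $X'$. ∎
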